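\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\N{\mathbb N}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cO{\mathcal O}
\newcommand\Rat{\operatorname{Rat}}
\newcommand\hd{\operatorname{hd}}
\newcommand\tl{\operatorname{tl}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{On Proper Rings and Subrings of Skew Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring is called proper if any two equivalent weighted automata over it are joined by a finite chain of simulations. Commutative rings and skew fields are known to be proper. We characterize proper rings by a condition on their defining relations. Free algebras are proper, and a monomial algebra with a regular set of minimal relations is proper iff it is finitely presented.

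Subrings of skew fields need not be proper. We construct a finitely generated subalgebra of a free algebra and a finitely presented subalgebra of a skew field, neither of which is proper. Over these domains, unique solvability of guarded linear equations does not imply all identities between rational series.
\end{abstract}

\maketitle

\section{Introduction}

A simulation between two weighted automata is a matrix intertwining their initial vectors, transition matrices and final vectors. It is a finite certificate that the automata have the same behaviour. \'Esik and Maletti \cite{EM} call a semiring \emph{proper} if such certificates always suffice, that is, if equivalent automata are always joined by a finite chain of simulations. Completeness theorems for calculi of rational series based on unique solutions of equations rest on this property, see \cite{EK,M}.

The proper semirings include $\N$, $\Z$ and all skew fields \cite{BLS}, all Noetherian semirings and all commutative rings \cite{EM}, and the nonnegative rationals and reals \cite{SW}. The tropical semiring is not proper \cite{EM}, the reason being that its equivalence problem is undecidable.

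These results leave open which noncommutative rings are proper. The natural case to ask about is that of subrings of skew fields. For them equivalence behaves just as it does over a field: automata of dimensions $m$ and $n$ are equivalent iff they agree on all words of length less than $m+n$. This is the equality theorem behind the decidability result of Harju and Karhum\"aki \cite{HK}. A chain of simulations always exists over the skew field, and the question is whether one exists over the subring. We prove the following.
\begin{enumerate}
\item[(a)] A ring $\Z\langle X\rangle/N$ is proper iff every rational series over $\Z\langle X\rangle$ with all coefficients in $N$ is a finite sum of products $fng$, where $f$ and $g$ are rational and $n\in N$ (Theorem~\ref{T:crit}).
\item[(b)] A monomial algebra whose minimal forbidden words form a regular language is proper iff that language is finite (Theorem~\ref{T:mon}).
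\item[(c)] Free algebras over fields are proper, but they can have finitely generated subalgebras that are not (Theorem~\ref{T:sub}).
\item[(d)] There is a finitely presented $\Q$-algebra which embeds in a skew field and is not proper (Theorem~\ref{T:main}).
\end{enumerate}
The automaton in (c) and (d) has two states and one input letter. We lift it to a free algebra, where its behaviour becomes a sequence of relations. A chain of simulations would express this sequence rationally in finitely many relations. In (c) finitely many relations do not suffice. In (d) they do, but the resulting expression has the exponential series as an image and so cannot be rational.

\vskip 2mm
\textbf{Related Work.}
The closest earlier result is due to Sheiham \cite{Sh}. He showed that for $S=\Z\langle f,s,g\rangle/(fs^kg;\ k\in\N)$ the Cohn localization of $S[t]$ does not embed in $S[[t]]$. His ring is also a ring that is not proper, as we observe in Example~\ref{E:Sh}. The idea of obstructing a finite proof by infinitely many independent relations comes from that example. His ring has zero divisors and is not finitely presented. To our knowledge no example was known among subrings of skew fields, finitely presented or not. Corollary~\ref{C:loc} gives the corresponding strengthening of his result.

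The proof of Theorem~\ref{T:coh} adapts the argument of \cite{EM} for Noetherian semirings. Milius \cite{M} extended properness from semirings to functors.

\section{Automata and Simulations}

Rings are associative and have a unit. By $A$ we denote a finite input alphabet. Its letters commute with all coefficients.

\begin{definition}
(1) An \emph{automaton} of dimension $n$ over a ring $S$ is a triple $\cA=(u,M,v)$ consisting of a row $u\in S^{1\times n}$, matrices $M_a\in S^{n\times n}$ for $a\in A$, and a column $v\in S^{n\times1}$. For $w=a_1\dots a_k$ put $M_w=M_{a_1}\cdots M_{a_k}$. We also write $M=\sum_a M_a\,a$ and $M^*=\sum_k M^k$. The \emph{behaviour} of $\cA$ is the series
$$
|\cA|=uM^*v=\sum_{w\in A^*}(uM_wv)\,w\,.
$$
Automata with the same behaviour are \emph{equivalent}.

(2) A \emph{simulation} $G\colon(u,M,v)\to(u',M',v')$ is a matrix over $S$ with
$$
uG=u',\qquad M_aG=GM'_a\quad(a\in A),\qquad v=Gv'.
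$$
We write $\cA\sim\cB$ if $\cA$ and $\cB$ are joined by a finite chain of simulations, each pointing in either direction. This implies $|\cA|=|\cB|$.

(3) The ring $S$ is \emph{proper} if, for every $A$, $|\cA|=|\cB|$ implies $\cA\sim\cB$.
\end{definition}

When $A=\{t\}$, we specify an automaton by its single transition matrix.

\begin{remark}\label{R:basic}
Let $\cO=(0,0,0)$ be the automaton of dimension $1$, and let $\oplus$ denote the block sum of automata.

(1) Zero matrices are simulations $(u,M,0)\to\cO\to(0,M',v')$.

(2) Block sums of simulations are simulations, so $\sim$ is compatible with $\oplus$. The projection matrices show that $\cA\oplus\cO\sim\cA\sim\cO\oplus\cA$.

(3) For $\cB=(u,M,v)$ put $\cB^-=(-u,M,v)$. Two identity matrices placed one above the other form a simulation $\cB^-\oplus\cB\to(0,M,v)$. Thus $\cB^-\oplus\cB\sim\cO$.

(4) A ring homomorphism $\pi$, applied entrywise, takes simulations to simulations. Hence $\cA\sim\cB$ implies $\pi\cA\sim\pi\cB$.
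\end{remark}

\begin{lemma}\label{L:zero}
A ring is proper iff every automaton $\cA$ over it with $|\cA|=0$ fulfils $\cA\sim\cO$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, if $|\cA|=|\cB|$, then $\cA\oplus\cB^-$ has behaviour $0$. Therefore
$$
\cA\sim\cA\oplus\cO\sim\cA\oplus\cB^-\oplus\cB\sim\cO\oplus\cB\sim\cB\,.\qedhere
$$
\end{proof}

\begin{notation}
The behaviours of automata over a ring $R$ are the \emph{rational series}. By the Kleene--Sch\"utzenberger theorem \cite{BR} they form a ring $\Rat R$ containing $R$ and $A$. Moreover, $1-P$ is invertible over $\Rat R$ for every square matrix $P$ over $\Rat R$ with zero constant term.

For an ideal $N$ of $R$ we denote by $\langle N\rangle$ the ideal of $\Rat R$ generated by $N$. It consists of the finite sums
\begin{equation}\label{E:form}
\sum_i f_i\,n_i\,g_i\qquad(f_i,g_i\in\Rat R,\ n_i\in N).
\end{equation}
\end{notation}

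\begin{prop}\label{P:lift}
Let $\pi\colon R\to S$ be a surjective ring homomorphism with kernel $N$, and let $\cA$ be an automaton over $R$. If $\pi\cA\sim\cO$, then $|\cA|\in\langle N\rangle$.
\end{prop}

\begin{proof}
Lift all automata and all simulations of the given chain to $R$, taking $\cA$ and $\cO$ at the two ends. It suffices to show that the behaviours of neighbours differ by an element of $\langle N\rangle$.

So let $(u,M,v)$, $(u',M',v')$ and $G$ be given over $R$ such that $\pi G$ is a simulation. The matrices
$$
E_1=uG-u',\qquad E_2=MG-GM',\qquad E_3=v-Gv'
$$
have entries in $\langle N\rangle$. From $E_2=G(1-M')-(1-M)G$ we get $M^*G=M^*E_2M'^*+GM'^*$. Consequently,
\begin{align*}
uM^*v&=uM^*E_3+uM^*Gv'\\
&=uM^*E_3+uM^*E_2M'^*v'+E_1M'^*v'+u'M'^*v'.
\end{align*}
The entries of $M^*$ and $M'^*$ are rational, so the first three summands lie in $\langle N\rangle$.
\end{proof}

\begin{corollary}\label{C:obst}
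In the situation of Proposition~\ref{P:lift}, let $\pi\cA\sim\cO$.
\begin{enumerate}
\item[(1)] All coefficients of $|\cA|$ lie in an ideal of $R$ generated by finitely many elements of $N$.
\item[(2)] Let $\chi,\chi'\colon R\to\Q$ be ring homomorphisms, and let $\varphi\colon N\to\Q$ be an additive map with
$$
\varphi(rnr')=\chi(r)\,\varphi(n)\,\chi'(r')\qquad(r,r'\in R,\ n\in N).
$$
Then applying $\varphi$ to the coefficients of $|\cA|$ gives a rational series over $\Q$.
\end{enumerate}
\end{corollary}

Indeed, write $|\cA|$ in the form \eqref{E:form}. For (1) take the elements $n_i$. In (2) the resulting series is $\sum_i\chi(f_i)\varphi(n_i)\chi'(g_i)$, and homomorphic images of rational series are rational.

\begin{example}\label{E:Sh}
Sheiham's ring $\Z\langle f,s,g\rangle/(fs^kg;\ k\in\N)$ is not proper. Over it, the automaton $(f,s,g)$ of dimension $1$ has behaviour $0$. Over the free ring its coefficients are all the words $fs^kg$, and the ideal they generate is not finitely generated. Now apply Corollary~\ref{C:obst}(1).
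\end{example}

\section{A Criterion for Properness}

We next show that the condition in Proposition~\ref{P:lift} is also sufficient when $R$ is a free ring. Recall that a ring is \emph{left coherent} if every homomorphism between free left modules of finite rank has a finitely generated kernel.

\begin{theorem}\label{T:coh}
Every left coherent subring $R$ of a right Noetherian ring $Q$ is proper.
\end{theorem}

\begin{proof}
Let $(u,M,v)$ have dimension $n$ and behaviour $0$. Put
$$
L=\{\xi\in R^{1\times n};\ \xi M_wv=0\mbox{ for all }w\in A^*\}.
$$
The columns $M_wv$ span a right $Q$-submodule of $Q^{n\times1}$. Finitely many of them, say those with $w\in W$, span it already. Hence $L$ is the kernel of the homomorphism $\xi\mapsto(\xi M_wv)_{w\in W}$ of left $R$-modules. By coherence, $L$ is generated by the rows of a finite matrix $G$.

We have $u\in L$ and $LM_a\subseteq L$. Thus there are $u'$ and $M'_a$ over $R$ with $u'G=u$ and $M'_aG=GM_a$. Since $Gv=0$, the matrix $G$ is a simulation $(u',M',0)\to(u,M,v)$. Now use Remark~\ref{R:basic}(1) and Lemma~\ref{L:zero}.
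\end{proof}

\begin{corollary}\label{C:free}
For every commutative Noetherian domain $K$ and every set $X$, the free algebra $K\langle X\rangle$ is proper.
\end{corollary}

\begin{proof}
An automaton has finitely many entries, so we may assume that $X$ is finite. A free algebra of finite rank over a commutative Noetherian ring is left and right coherent \cite{Ab}. By the Malcev--Neumann construction, the free algebra over the field of fractions of $K$ embeds in a skew field, see \cite{C}.
\end{proof}

\begin{theorem}\label{T:crit}
Let $R$ be a proper ring, for example $\Z\langle X\rangle$, and let $N$ be an ideal of $R$. The ring $R/N$ is proper iff, for every input alphabet, each rational series over $R$ with all coefficients in $N$ lies in $\langle N\rangle$.
\end{theorem}

\begin{proof}
Let $\pi\colon R\to R/N$ be the quotient map. If $|\cA|$ has coefficients in $N$, then $|\pi\cA|=0$. Thus necessity follows from Proposition~\ref{P:lift}.

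For sufficiency, take an automaton with behaviour $0$ over $R/N$ and write it as $\pi\cA$. By assumption, $|\cA|$ has the form \eqref{E:form}. Consider one summand $fng$, where $f=uM^*v$ and $g=u'M'^*v'$. It is the behaviour of the automaton
$$
\left((u,\ uvnu'),\ \begin{pmatrix}M_a&M_avnu'\\0&M'_a\end{pmatrix}_{a\in A},\ \begin{pmatrix}0\\v'\end{pmatrix}\right).
$$
The image of this automaton under $\pi$ is $\pi(u,M,0)\oplus\pi(0,M',v')$, which is joined to $\cO$ by Remark~\ref{R:basic}. The block sum $\cB$ of these automata, one for each summand, therefore fulfils $|\cB|=|\cA|$ and $\pi\cB\sim\cO$. Since $R$ is proper, we have $\cA\sim\cB$. Hence $\pi\cA\sim\pi\cB\sim\cO$, and Lemma~\ref{L:zero} applies.
\end{proof}

\section{Monomial Algebras}

In this section $K$ is a commutative Noetherian domain, $X$ is finite, and $R=K\langle X\rangle$. We fix a set $W$ of nonempty words over $X$, none of which is a proper factor of another. A word is \emph{allowed} if it has no factor in $W$. The ideal $N$ generated by $W$ is spanned by the words that are not allowed.

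\begin{theorem}\label{T:mon}
Let $W$ be a regular language. The algebra $R/N$ is proper iff $W$ is finite.
\end{theorem}

\begin{proof}
(1) Let $W$ be infinite. By the pumping lemma there are words $f$, $s$, $g$ with $s$ nonempty and $fs^kg\in W$ for all $k$. The automaton $(f,s,g)$ has behaviour $0$ over $R/N$.

Take finitely many elements of $N$, and let $\ell$ bound their degrees. Every word occurring in an element of the ideal they generate has a factor in $W$ of length at most $\ell$. No proper factor of $fs^kg$ lies in $W$, so for large $k$ the word $fs^kg$ is not in that ideal. By Corollary~\ref{C:obst}(1), $R/N$ is not proper.

\vskip 1mm
(2) Let $W$ be finite, with words of length at most $\ell$. Cut every allowed word as $y=\hd(y)\tl(y)$, where $\tl(y)$ is the suffix of length $\min(\ell,|y|)$. For allowed $y$ and arbitrary $z$, the word $yz$ is allowed iff $\tl(y)z$ is. In that case
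\begin{equation}\label{E:cut}
\hd(yz)=\hd(y)\hd\big(\tl(y)z\big),\qquad \tl(yz)=\tl\big(\tl(y)z\big).
\end{equation}
Let $B$ be the finite set of allowed words of length at most $\ell$. Let $c\colon R\to R$ be the $K$-linear map which fixes the allowed words and sends the other words to $0$.

Let $\cA=(u,M,v)$ be an automaton of dimension $n$ over $R$. Denote the unit rows of $R^{1\times n}$ by $e_i$, and consider also rows with unit vectors $e_{i,b}$ for $i\le n$ and $b\in B$. Define a $K$-linear map $\xi\mapsto\xi^\sharp$ by
$$
(ye_i)^\sharp=\begin{cases}\hd(y)\,e_{i,\tl(y)}&\mbox{if $y$ is allowed,}\\0&\mbox{otherwise.}\end{cases}
$$
Let $G$ be the matrix whose row $(i,b)$ is $be_i$. Put $M'_a=(GM_a)^\sharp$, computed row by row, and $v'=c(Gv)$. For every row $\xi$ we have
$$
\xi^\sharp G=c(\xi),\qquad(\xi M_a)^\sharp=\xi^\sharp M'_a,\qquad c(\xi v)=\xi^\sharp v'.
$$
By linearity it is enough to check these for $\xi=ye_i$. If $y$ is not allowed, all sides vanish. Otherwise the first equation is the definition of $\hd$ and $\tl$, and the other two follow from \eqref{E:cut} and the sentence preceding it.

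Put $\cA'=(u^\sharp,M',v')$, and let $\pi\colon R\to R/N$ be the quotient map. Since $\pi c=\pi$, the first equation shows that $\pi G$ is a simulation $\pi\cA'\to\pi\cA$. The other two show that $|\cA'|=c(|\cA|)$. Thus, if $|\pi\cA|=0$, then $|\cA'|=0$. Corollary~\ref{C:free} yields $\cA'\sim\cO$, and so $\pi\cA\sim\pi\cA'\sim\cO$.
\end{proof}

\section{A Subalgebra of a Free Algebra}

The examples above have zero divisors. To obtain a domain, we take an automaton whose behaviour vanishes because of an invariant line. We then pass to a subalgebra which contains the entries of the automaton but not the slope $b$ of that line.

\begin{notation}\label{N:sub}
Let $K$ be a field. Consider the free algebras
$$
F=K\langle\alpha,\beta,x,y,p,q,s\rangle,\qquad F'=K\langle\alpha,\beta,x,y,b\rangle.
$$
Let $\theta\colon F\to F'$ be the homomorphism which fixes $\alpha$, $\beta$, $x$, $y$ and fulfils
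$$
\theta(p)=\alpha b,\qquad\theta(q)=b\beta,\qquad\theta(s)=xb-by.
$$
Its image is denoted by $S_0$. Let $\cA$ be the automaton over $F$ with one input letter $t$ given by
$$
u=(\alpha,\ p),\qquad M_t=\begin{pmatrix}x&s\\0&y\end{pmatrix},\qquad v=\begin{pmatrix}q\\-\beta\end{pmatrix}.
$$
Its behaviour is $\sum_m r_mt^m$, where
\begin{equation}\label{E:r}
r_m=uM_t^mv=\alpha x^mq-\sum_{i+j=m-1}\alpha x^isy^j\beta-py^m\beta\,.
\end{equation}
\end{notation}

\begin{remark}\label{R:zero}
We have $\theta(r_m)=0$ for all $m$. This follows from the equations
$$
\theta(u)=\alpha\,(1,b),\qquad(1,b)\,\theta(M_t)=x\,(1,b),\qquad(1,b)\,\theta(v)=0\,.
$$
\end{remark}

\begin{lemma}\label{L:ker}
The kernel of $\theta$ is the ideal $I$ generated by all $r_m$, $m\in\N$.
\end{lemma}

\begin{proof}
Call a word in the generators of $F$ \emph{reduced} if it has no factor $\alpha x^mq$. Rewriting such a factor by \eqref{E:r} lowers the number of letters $q$. Hence the reduced words span $F/I$. By Remark~\ref{R:zero}, it remains to prove that their images under $\theta$ are linearly independent.

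\vskip 1mm
(1) A \emph{type} is a triple $(\varepsilon,m,\eta)$ with $\varepsilon,\eta\in\{0,1\}$ and $m\in\N$. The \emph{blocks} of this type in $F'$ are the words
$$
c_i=\alpha^\varepsilon x^i\,b\,y^{m-i}\beta^\eta\qquad(0\le i\le m).
$$
The blocks of this type in $F$, together with their images, are
\begin{align*}
\alpha^\varepsilon x^i\,s\,y^{m-1-i}\beta^\eta&\longmapsto c_{i+1}-c_i&&(0\le i<m),\\
p\,y^m\beta^\eta&\longmapsto c_0&&(\mbox{only if }\varepsilon=1),\\
\alpha^\varepsilon x^m\,q&\longmapsto c_m&&(\mbox{only if }\eta=1).
\end{align*}
If $\varepsilon=\eta=1$, the last block is not reduced. So at most one of the last two lines contributes a reduced block. The differences $c_{i+1}-c_i$ are independent and have coefficient sum $0$. Therefore the reduced blocks of a given type have linearly independent images.

\vskip 1mm
(2) Every word of $F$, and every word of $F'$, has a unique factorization
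$$
w_0B_1w_1\cdots B_kw_k\qquad(k\ge0)
$$
into blocks $B_j$ and words $w_j$ over $\{\alpha,\beta,x,y\}$ subject to the following condition:
\begin{enumerate}
\item[$(*)$] if $B_j$ has $\varepsilon=0$, then $w_{j-1}$ does not end with $\alpha$ or $x$; and if $B_j$ has $\eta=0$, then $w_j$ does not begin with $\beta$ or $y$.
\end{enumerate}
Indeed, extend every occurrence of $b$, $s$ or $q$ to the left over all adjacent letters $x$ and then over one $\alpha$, if present. Extend every occurrence of $b$, $s$ or $p$ to the right over all adjacent letters $y$ and then over one $\beta$, if present. The two kinds of extension use different letters, so the resulting blocks do not overlap. No block ends with $\alpha$ or $x$, and none begins with $\beta$ or $y$. Thus $(*)$ forces exactly these blocks.

\vskip 1mm
(3) The \emph{shape} of a word consists of the words $w_j$ and the types of the blocks $B_j$. Condition $(*)$ depends on the shape only. Hence $\theta$ takes a word to a linear combination of words of the same shape, and different shapes can be treated separately. A word is reduced iff all its blocks are. On the span of the reduced words of one shape, $\theta$ is therefore a tensor product of the injective linear maps in (1). So it is injective.
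\end{proof}

\begin{theorem}\label{T:sub}
For every field $K$, the subalgebra $S_0$ of $K\langle\alpha,\beta,x,y,b\rangle$ generated by
$$
\alpha,\quad\beta,\quad x,\quad y,\quad\alpha b,\quad b\beta,\quad xb-by
$$
is not proper.
\end{theorem}

\begin{proof}
The automaton $\theta\cA$ has behaviour $0$. Suppose that $\theta\cA\sim\cO$ over $S_0$. By Corollary~\ref{C:obst}(1) and Lemma~\ref{L:ker}, there is $k$ such that $r_k$ lies in the ideal generated by $r_0,\dots,r_{k-1}$. The word $\alpha x^kq$ occurs in $r_k$, so it has a factor occurring in some $r_m$ with $m<k$. By \eqref{E:r}, that factor begins with $\alpha$ or $p$ and ends with $q$ or $\beta$. It is thus the whole word $\alpha x^kq$, which does not occur in $r_m$. This is a contradiction.
\end{proof}

\section{A Finitely Presented Domain}

We keep Notation~\ref{N:sub} and put $K=\Q$. We now adjoin a derivation which produces all the relations $r_m$ from $r_0$.

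\begin{notation}
Let $\delta$ be the $\Q$-linear derivation of $F$ given by
\begin{gather*}
\delta\alpha=\alpha x,\qquad\delta x=x^2,\qquad\delta y=y^2,\qquad\delta\beta=\delta q=0,\\
\delta p=\alpha s+py,\qquad\delta s=xs+sy.
\end{gather*}
Let $R$ be the free $\Q$-algebra on the seven generators of $F$ and a new generator $d$. Let $N$ be the ideal of $R$ generated by the eight elements
\begin{equation}\label{E:pres}
\alpha q-p\beta\qquad\mbox{and}\qquad dg-gd-\delta g\quad(g=\alpha,\beta,x,y,p,q,s).
\end{equation}
We put $S=R/N$.
\end{notation}

\begin{lemma}\label{L:emb}
The ideal $N$ contains every $r_m$, and $S$ embeds in a skew field.
\end{lemma}

\begin{proof}
(1) Applying $\delta$ entrywise, we get $\delta u=uM_t$, $\delta M_t=M_t^2$ and $\delta v=0$. Hence
\begin{equation}\label{E:der}
\delta r_m=(m+1)\,r_{m+1}\qquad(m\in\N).
\end{equation}
The last seven relators in \eqref{E:pres} present the differential polynomial ring $F[d;\delta]=\bigoplus_iFd^i$, in which $df-fd=\delta f$ for all $f\in F$. The first relator is $r_0$. By \eqref{E:der}, the ideal of $F[d;\delta]$ generated by $r_0$ contains all $r_m$, which proves the first claim. Also by \eqref{E:der} we have $\delta I\subseteq I$, so $\bigoplus_iId^i$ is an ideal. It is therefore the ideal generated by $r_0$, and we obtain $S\cong(F/I)[d;\delta]$.

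\vskip 1mm
(2) Let $\delta'$ be the derivation of $F'$ which agrees with $\delta$ on $\alpha$, $\beta$, $x$, $y$ and has $\delta'b=0$. Then $\theta\delta=\delta'\theta$. Indeed, $\delta'(b\beta)=0$, and
\begin{align*}
\delta'(\alpha b)&=\alpha xb=\alpha(xb-by)+\alpha by,\\
\delta'(xb-by)&=x^2b-by^2=x(xb-by)+(xb-by)y.
\end{align*}
By Lemma~\ref{L:ker}, $S$ is thus a subalgebra of $F'[d;\delta']$.

\vskip 1mm
(3) By a theorem of Cohn \cite{C}, the ring $E$ obtained from the free algebra $F'$ by universally inverting all full matrices is a skew field containing $F'$. Consider the homomorphism $f\mapsto f+(\delta'f)e$ from $F'$ to $E[e]/(e^2)$. It makes every full matrix invertible, because a matrix over $E[e]/(e^2)$ is invertible whenever it is so modulo $e$. Hence it extends to $E$. By uniqueness of extensions, the extension is the identity modulo $e$. Its coefficient at $e$ is then a derivation of $E$ extending $\delta'$.

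Consequently $S$ embeds in $E[d;\delta']$. This is a left and right principal ideal domain, so it has a skew field of fractions.
\end{proof}

\begin{theorem}\label{T:main}
The $\Q$-algebra $S$, presented by eight generators and the eight relators \eqref{E:pres}, embeds in a skew field and is not proper.
\end{theorem}

\begin{proof}
Regard $\cA$ as an automaton over $R$, and let $\pi\colon R\to S$ be the quotient map. By Lemma~\ref{L:emb}, $S$ embeds in a skew field and $|\pi\cA|=0$. We prove that $\pi\cA\not\sim\cO$ by means of Corollary~\ref{C:obst}(2).

\vskip 1mm
(1) Let $V$ be the $\Q$-vector space with basis $e$, $e'$ and $h_j$ ($j\in\N$). Make it a right $R$-module by
\begin{gather*}
e\cdot\alpha=h_0,\qquad h_j\cdot x=h_{j+1},\qquad h_j\cdot q=\frac1{j!}\,e',\\
e\cdot d=e,\qquad h_j\cdot d=h_j-(j+1)h_{j+1}.
\end{gather*}
All other products of a basis vector with a generator are $0$.

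\vskip 1mm
(2) The seven relators $dg-gd-\delta g$ annihilate $V$. For $g=\beta,y,p,s$, both $g$ and $\delta g$ act as zero. For $g=\alpha,x,q$, the only cases containing a nonzero term are
\begin{align*}
e\cdot(d\alpha-\alpha d)&=h_0-(h_0-h_1)=e\cdot\alpha x,\\
h_j\cdot(dx-xd)&=-(j+1)h_{j+2}+(j+2)h_{j+2}=h_j\cdot x^2,\\
h_j\cdot(dq-qd)&=\Big(\frac1{j!}-\frac{j+1}{(j+1)!}\Big)e'=0.
\end{align*}

(3) The remaining relator $r_0$ acts as the operator $z$ which sends $e$ to $e'$ and all other basis vectors to $0$. Let $\chi,\chi'\colon R\to\Q$ be the algebra homomorphisms with $\chi(d)=1$, with $\chi(g)=0$ for the other generators, and with $\chi'(g)=0$ for all generators.

The span of $e'$ and the vectors $h_j$ is a submodule killed by $z$. Modulo this submodule we have $e\cdot r=\chi(r)e$. Moreover $e'\cdot r=\chi'(r)e'$. Thus, for $r,r'\in R$, acting by $r$, then by $z$, and then by $r'$ gives the operator $\chi(r)\chi'(r')z$.

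Together with (2), this shows that every $n\in N$ acts as $\varphi(n)z$ for a unique $\varphi(n)\in\Q$. The map $\varphi$ is additive and fulfils
$$
\varphi(rnr')=\chi(r)\,\varphi(n)\,\chi'(r').
$$

(4) By \eqref{E:r} we have $e\cdot r_m=e\cdot\alpha x^mq=e'/m!$. Applying $\varphi$ to the coefficients of $|\cA|$ therefore gives
$$
\sum_m\frac{t^m}{m!}\,.
$$
This series is not rational: it is entire and is not a polynomial. Hence $|\cA|\notin\langle N\rangle$ and $\pi\cA\not\sim\cO$.
\end{proof}

\begin{corollary}\label{C:loc}
Let $S$ be the algebra of Theorem~\ref{T:main}, and write $(u,M_t,v)$ also for the image of $\cA$ over $S$.
\begin{enumerate}
\item[(1)] There is a ring homomorphism $S[t]\to T$, with $t$ central in $T$, such that every finite guarded system $\xi=c+tP\xi$ over $T$ has a unique solution, and yet the solution of $\xi=v+tM_t\xi$ has $u\xi\ne0$. In $S[[t]]$ we have $u\xi=0$.
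\item[(2)] Let $\Sigma$ be the set of square matrices over $S[t]$ with invertible constant term. The canonical map from the Cohn localization $\Sigma^{-1}S[t]$ to $S[[t]]$ is not injective.
\end{enumerate}
The same statements hold for the algebra $S_0$ of Theorem~\ref{T:sub}.
\end{corollary}

\begin{proof}
Put $T=(\Rat R)/\langle N\rangle$ for the input alphabet $\{t\}$. Every matrix $1-tP$ over $T$ lifts to an invertible matrix over $\Rat R$, so guarded systems have unique solutions. The element $u\xi$ is the class of $|\cA|$, which is nonzero by the preceding proof. This gives (1).

A matrix in $\Sigma$ has the form $C(1-tP)$ with $C$ invertible over $S$. It thus becomes invertible over $T$, and $S[t]\to T$ factors through $\Sigma^{-1}S[t]$. Hence $u(1-tM_t)^{-1}v$ is a nonzero element of $\Sigma^{-1}S[t]$ whose image in $S[[t]]$ is $0$.

For $S_0$ replace $R$ and $N$ by $F$ and $I$. The proof of Theorem~\ref{T:sub} shows that $|\cA|\notin\langle I\rangle$.
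\end{proof}

\begin{example}
If zero divisors are permitted, there is a small example which is finitely presented as a ring:
$$
\Z\langle f,g,x,y\rangle\big/(yx-2xy,\ fx-f,\ yg-g,\ fg).
$$
Over this ring the automaton $(f,xy,g)$ has behaviour $0$, since $(xy)^m=2^{m(m-1)/2}x^my^m$.

Let the free ring act on the space $V$ above by
$$
e\cdot f=h_0,\qquad h_j\cdot x=2^jh_j,\qquad h_j\cdot y=h_{j+1},\qquad h_j\cdot g=e',
$$
all other products being $0$. The first three relators annihilate $V$, and $fg$ acts as $z$. As in step (3) above we obtain a map $\varphi$, where now both $\chi$ and $\chi'$ take the constant term. It sends $\sum_mf(xy)^mg\,t^m$ to $\sum_m2^{m(m-1)/2}t^m$. The latter series has radius of convergence $0$ and so is not rational. By Corollary~\ref{C:obst}(2), the ring is not proper.
\end{example}

\section{Conclusions and Open Problems}

A ring is proper exactly when every rational series of its relations is a rational combination of finitely many of them. This holds for free algebras and for finitely presented monomial algebras. It fails for a finitely generated subalgebra of a free algebra, and for a finitely presented subalgebra of a skew field. In particular, coherence cannot be omitted from Theorem~\ref{T:coh}, and the equality theorem does not imply that simulations are complete.

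We have not determined whether $K\langle X\rangle\otimes_KK\langle Y\rangle$ is proper. This is the coefficient ring of weighted automata with one input tape and two output tapes. Nor do we know whether the group algebra of every ordered group is proper. In both cases Theorem~\ref{T:crit} turns the problem into one about rational series over a free algebra.

\end{document}
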